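# Kernels for Multicut In Chordal Graphs: quasi-polynomial but not polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** In MULTICUT IN CHORDAL GRAPHS, one must separate given pairs of vertices of a chordal graph by deleting at most $k$ vertices. Misra, Panolan, Rai, Saurabh and Sharma gave a kernel whose size is polynomial in $k$ and in the number of pairs. This left open whether there is a kernel polynomial in $k$ alone.

We show that there is none, unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. On the other hand, we give a randomized kernel of size $k^{O(\log k)}$. Under the quasi-polynomial version of the same hypothesis, its exponent is optimal up to a factor $O(\log\log k)$.

## 1. Introduction

A problem with a parameter $k$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(k)n^{O(1)}$. Equivalently, a polynomial-time algorithm can replace each instance by an equivalent one, called a *kernel*, whose size is bounded by a function of $k$.

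Natural FPT problems tend to fall into two groups. Some have kernels of polynomial size. The others can encode the disjunction or conjunction of many instances with a small parameter, and this excludes polynomial kernels unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ (see [2, 8]). We study a problem whose kernel size lies strictly between polynomial and exponential. Recall that a graph is *chordal* if it has no induced cycle of length four or more.

> **MULTICUT IN CHORDAL GRAPHS**
>
> **Input:** A chordal graph $G$, a set of pairs of vertices called *requests*, an integer $k$.
>
> **Output:** TRUE if one can delete at most $k$ vertices so that no request is joined by a path, otherwise FALSE.

The vertices appearing in requests are the *terminals*. One may allow or forbid their deletion, and our results hold for both variants.

In general graphs, Multicut is FPT [3, 14] and has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [6]. For edge deletion in trees, Bousquet, Daligault, Thomassé and Yeo [4] found a kernel of size $O(k^6)$, later improved to $O(k^3)$ [5]. For chordal graphs with $\ell$ requests, Misra et al. [15] obtained a kernel with $O(k^3\ell^7)$ vertices. Recently, Eiben, Sharma and Wahlström [7] obtained size $\ell^{O(1)}k^{O(\log k)}$ in all graphs. The last two bounds depend on $\ell$, which can be quadratic in the number of vertices. For chordal graphs and the parameter $k$ alone, we know of no earlier bound better than exponential.

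**Theorem 1.** MULTICUT IN CHORDAL GRAPHS *has a kernel of size $k^{O(\log k)}$. It is computed in randomized polynomial time, with error probability less than $2^{-N}$ on inputs of $N$ bits.*

**Theorem 2.** MULTICUT IN CHORDAL GRAPHS *has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. It has no kernel of size $k^{o(\log k/\log\log k)}$ unless unsatisfiability has nondeterministic circuits of quasi-polynomial size.*

Our kernel is built on the idea of [4]. There, the tree is split into $O(k)$ caterpillars, and the Common Factor rule bounds the number of requests leaving a node in one direction. A stretch containing many requests must then be cut on its spine. Hence most leaves only serve requests in one direction, and the Dominating Wingspan rule exchanges them for spine edges.

In a chordal graph this last exchange fails, because separators have different sizes and overlap. We use the remaining part of the argument to show that the cost between two consecutive cuts is governed by a submodular function. This loses a polynomial factor on each of $\log k$ levels. Theorem 2 shows that such a loss is needed.

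Section 2 treats one caterpillar, and Section 3 the whole tree. Section 4 proves Theorem 2.

## 2. Reducing a caterpillar

A *labelled tree* is a rooted tree $T$ in which each edge $e$ carries a set $S_e$ of *elements*, so that the edges carrying any given element form a subtree. A *request* is a path of $T$, and its *ends* are its first and last nodes. A set $X$ of elements *cuts* $e$ if $S_e\subseteq X$. It is a *solution* if it cuts an edge of every request. We ask for a solution of size at most $k$, and we assume $k\geq2$. The problem of [4] is the case where each edge carries one element of its own.

Contracting an edge discards its set. This preserves the subtree condition and creates no solution.

The *graph* of a labelled tree has a vertex for each element and a terminal for each end. For each node, the elements on the incident edges and the terminal of the node, if any, form a clique.

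**Lemma 1.** *Both variants of* MULTICUT IN CHORDAL GRAPHS *are equivalent to the problem on labelled trees, under polynomial-time reductions which preserve $k$.*

*Proof.* Chordal graphs are the graphs having a tree decomposition into cliques [10], and one can be found in polynomial time. Label each edge by the intersection of its two bags. A set $X$ separates $s,t\notin X$ if and only if it cuts the path between a bag of $s$ and a bag of $t$. Indeed, a cut edge is a separator, and if no edge is cut, the surviving elements form a walk from $s$ to $t$.

Given a chordal instance, add a leaf bag $\{s\}$ for each terminal $s$ and use these leaves as ends. If terminals cannot be deleted, contract the edges carrying one. Conversely, take the graph of the labelled tree. If terminals can be deleted, replace each by $k+1$ adjacent twins, and each request by all $(k+1)^2$ pairs. A request without edges gives a false instance. ∎

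### The reduction rules

We first apply the following rules exhaustively, giving priority to the earlier ones. The names of Rules (2), (3) and (4) come from their counterparts in [4].

- **(0) Trivial Edge:** if $S_e=\emptyset$, remove the requests through $e$ and contract $e$. If $|S_e|>k$, contract $e$.
- **(1) Lifting:** if $e$ is directly below $e'$ and $S_e\subseteq S_{e'}$, reattach $e$, with its subtree, to the upper node of $e'$.
- **(2) Disjoint Requests:** if $k+1$ requests are node-disjoint, return a false instance.

Then we *pad* the instance: each request is extended at both ends by a new leaf edge carrying $k+1$ new elements. This does not change the answer. Rules (0)–(2) are not used again.

**Observation 1.** *Once Rules (0) and (1) are exhausted, the edges cut by a set $X$ have at most $|X|$ distinct upper nodes. This remains true after padding and contractions.*

*Proof.* Every edge carries an element whose subtree has the upper node of that edge as its highest node. Padding and contraction preserve this property. ∎

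Repeatedly pick a request whose highest node is deepest, put this node in a set $Z$, and set aside the requests containing it. The picked requests are node-disjoint, so $|Z|\le k$. The *skeleton* $H$ is the union of the paths from $Z$ to the root. It has at most $k$ leaves. We add the root and the branching nodes of $H$ to $Z$, so that $|Z|\le2k$.

Each request now consists of its *trace* on $H$, which contains a node of $Z$, and of two non-empty *legs* going from its ends up to $H$. An end is *cut off* if an edge of its leg is cut.

Let $K$ be the set of elements on the edges having a node in $H$. An end is cut off by $X$ exactly when $X$ separates its terminal from $K$ in the graph of $T$. Call a vertex set *linked* if disjoint paths lead from $K$ onto it. The linked sets form a matroid, called a gammoid. By Menger's theorem, its rank $\operatorname{rk}(A)$ is the least size of a set meeting all paths from $K$ to $A$.

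One can compute vectors $v(s)$ of dimension $k+1$ such that a set of at most $k+1$ vertices is linked if and only if its vectors are independent. This takes randomized polynomial time, with exponentially small error [13], and is our only use of randomness. To a request with ends $s,t$, in some fixed order, we assign the vector $v(s)\otimes v(t)$.

- **(3) Common Factor:** remove a request $R$ if its vector is a linear combination of the vectors of other requests whose traces are contained in the trace of $R$.
- **(4) Unique Direction:** if $e$ and $e'$ are outside $H$, $e$ is below $e'$, and $|S_{e'}|\le|S_e|$, contract $e$.

The linear algebra in Rule (3) is that of Kratsch and Wahlström for DIGRAPH PAIR CUT [12]. Rule (4) is used only at the very end.

**Lemma 2.** *The five rules preserve the answer and can be exhausted in polynomial time.*

*Proof.* Rule (0) is clear. Under Rule (1), a request changes only if it contains $e$, and then it gains or loses $e'$. This is harmless, as any set cutting $e'$ cuts $e$. Rule (2) follows from Observation 1, and the greedy procedure above tests it.

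For Rule (3), let $X$ be a solution of size at most $k$ for the other requests. Let $X^*$ be the minimum $K$–$X$ separator closest to $K$. It contains no terminal, since terminals are simplicial. It contains $X\cap K$, and it cuts off every end that $X$ cuts off. So $X^*$ is also a solution for the other requests, and $|X^*|\le k$.

The set $X^*$ is the unique minimum $K$–$X^*$ separator. Hence it is linked, and for an end $s$, the set $X^*\cup\{s\}$ is linked unless $s$ is cut off. Consequently, $X^*$ cuts a leg of a request if and only if the vector of the request vanishes when both factors are taken modulo the span of $v(X^*)$. Suppose that $X^*$ does not cut the trace of $R$. It then cuts a leg of each request in the linear combination, and therefore a leg of $R$.

For Rule (4), if $X$ cuts $e$, replace it by $(X\setminus S_e)\cup S_{e'}$. The lost elements occur only below $e'$, and every request with an edge below $e'$ contains $e'$.

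Finally, Rule (1) decreases the sum of the depths, and the other rules remove edges or requests, or stop. ∎

**Observation 2.** *If Rule (3) does not apply, any family of requests whose traces form a chain under inclusion has at most $\Delta=(k+1)^2$ members.*

*Proof.* Their vectors are independent, since the last request involved in a dependency would be removed. ∎

We can now shorten the spine of one caterpillar, allowing other parts of the skeleton to hang from it.

**Theorem 3.** *Assume that Rule (3) does not apply. Let $P$ be a path going up from a leaf of $H$ to a node of $Z$. Let $M$ be the number of edges of $H$ below the top edge of $P$ and not on $P$. In polynomial time one can select $(M+1)k^{O(1)}$ edges of $P$ such that contracting the other edges of $P$ preserves the answer.*

The proof takes six claims. The linear dependence on $M$ will be essential.

Number the nodes of $P$ upward from $0$ to $n$, and let edge $i$ join nodes $i-1$ and $i$. Add two fictitious edges $0$ and $\infty$ with empty sets. Nothing is below $0$, and all of $T$ is below $\infty$. For $x<y$, the *block* $(x,y)$ is the part of $T$ which is below $y$ and not below $x$, these two edges excluded.

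Let $D(x,y)$ be the least size of a set which contains $S_x\cup S_y$ and cuts every request contained in the block at an edge not on $P$. It is finite because of the padding. Put $d(x,y)=D(x,y)-|S_x|\ge0$. A *route* is an increasing sequence of edges, and its *length* is the sum of $d$ over its steps.

**Claim 1.** *The least size of a solution is the least length of a route from $0$ to $\infty$. Contracting the edges of $P$ outside a shortest route does not change this size. Moreover, $d(x',y)\le d(x,y)$ whenever $x\le x'<y$.*

*Proof.* Given a route, take the union of optimal sets for its blocks. Its size is at most the length of the route. It cuts every request at an edge of the route or at an edge not on $P$.

Conversely, let a solution $X$ cut $P$ at $x_1<\dots<x_r$, and put $x_0=0$ and $x_{r+1}=\infty$. Let $Y_i$ consist of the elements of $X$ lying on $x_{i-1}$, on $x_i$, or in the block between them. Then $|Y_i|\ge D(x_{i-1},x_i)$. By the subtree condition, the sets $Y_i\setminus S_{x_{i-1}}$ are disjoint. So this route has length at most $|X|$.

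For the last statement, take an optimal set for $(x,y)$. Keep its elements lying on $y$ or in the block $(x',y)$, and add $S_{x'}$. A kept element outside $S_{x'}$ is also outside $S_x$. ∎

We may assume that the instance is true. Fix a shortest route $0=x_0<x_1<\dots<x_r<x_{r+1}=\infty$ with $r$ minimum and, subject to this, with $(x_r,\dots,x_1)$ lexicographically largest. We have $r\le k$ by Observation 1, and each of its blocks has $D\le k$. We must select a small set containing $x_1,\dots,x_r$, although we cannot compute $d$.

**Claim 2.** *Let $i\le r$. Every route with $i$ steps from $0$ to an edge $y$ of $P$ above $x_i$ is longer than $x_0,\dots,x_i$.*

*Proof.* Otherwise, continue it with the edges $x_j>y$. By Claim 1 this gives a shortest route to $\infty$. It either has fewer steps than ours or is lexicographically larger. ∎

From now on we consider only blocks and requests below edge $n$. A request is *straight* if its trace is contained in $P$. A block is *short* if it contains at most $q=2k\Delta$ straight requests. The next claim is our form of the wingspan argument of [4].

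**Claim 3.** *The blocks $(x_{i-1},x_i)$ with $i\le r$ are short.*

*Proof.* Some set of at most $k$ elements cuts a leg of every straight request of the block. By Observation 1, these legs are attached to at most $k$ nodes of $P$. By Observation 2, each such node accounts for at most $\Delta$ straight requests in each direction. ∎

The *extremities* of an element lying on $P$ are the first and last nodes of the subpath of $P$ carrying it. The element is *long* if it lies on an edge of $P$ incident with $Z$. There are $O(k^2)$ long elements. The *footprint* of a leg attached to $P$ consists of its attachment node and of the extremities of the elements of its top edge. It has at most $2k+1$ nodes.

We put an *initial mark* on the following nodes of $P$:

- the nodes of $Z$;
- the extremities of long elements;
- the footprints of the legs attached to $P$ of non-straight requests.

There are at most $2M\Delta$ such legs, since the traces from one of the $M$ side nodes of $H$ to $P$ form two chains. So there are $(M+1)k^{O(1)}$ initial marks. A node is *neutral* for a block if it has no initial mark and is in no footprint of a straight request of the block.

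**Observation 3.** *Shrink a block $(x,y)$ by moving $x$ up, or $y$ down, across a neutral node. The block keeps the same requests. An element which enters or leaves $S_x$ or $S_y$ is not long, and lies on no edge outside $P$ of these requests.*

*Proof.* No request of the block leaves $P$ at a neutral node. An element which enters or leaves has this node as an extremity, so it is not long. If it lay on a leg attached to $P$, it would lie on the top edge of that leg, and the node would be in a footprint. If it lay on or below a side edge of $H$, its subtree would reach $P$ at a node of $Z$, and it would be long. ∎

The nodes of $Z$ divide the edges of $P$ into *corridors*, and the marked nodes divide them into *cells*. Edge $0$ is a corridor and a cell by itself. We now show that, after adding marks, the part of $d$ that we cannot compute depends only on the cells.

**Claim 4.** *In polynomial time one can add $(M+1)k^{O(1)}$ marks and compute an integer function $d_0$ on short blocks, with $0\le d_0\le 2D$, such that $d(x,y)-d_0(x,y)$ depends only on the cells of $x$ and $y$. This difference is zero when the two cells are equal.*

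*Proof.* If $x$ and $y$ are in the same corridor, the block contains no request. We put $d_0(x,y)=d(x,y)=|S_y\setminus S_x|$.

Now fix a corridor $C$ and a higher corridor $C'$. Let $e$ be the top edge of $C$ and $e'$ the bottom edge of $C'$. Call the block $(e,e')$ the *middle*. Consider only the requests contained in some short block of $C\times C'$. Such a request is *plain* if neither end is in the middle. It then has a lower end attached inside $C$ and an upper end attached inside $C'$.

Let $J$ consist of $S_e$ and of the ends of non-plain requests attached inside $C$. Define $J'$ in the same way from $S_{e'}$ and $C'$. The straight requests contributing to $J$ all lie in the largest short block ending at $e'$, and symmetrically for $J'$. Hence $|J|,|J'|\le k+q+2M\Delta$.

*Separating the middle.* Let $A$ be a set of ends and elements. Let $\rho_x(A)$ be the least size of a set which contains $S_x$ and the elements of $A$, and cuts off the ends of $A$ that are not below $x$. Define $\rho'_y(A)$ in the same way, with $S_y$ and the ends of $A$ below $y$. For $\sigma\subseteq J$ and $\tau\subseteq J'$, put
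$$\psi(\sigma,\tau;x,y)=\min_Q\ \bigl(\rho_x(\sigma\cup Q^-)+\rho'_y(\tau\cup Q^+)\bigr).$$
Here $Q$ ranges over the sets of plain requests, $Q^-$ is the set of lower ends of the requests in $Q$, and $Q^+$ is the set of upper ends of the other plain requests.

Let $h(\sigma,\tau)$ be the minimum of $|Y\setminus(\sigma\cup\tau)|-|\sigma\cap\tau|$ over the sets $Y$ which cut, in the middle and outside $P$, every non-plain request with no end in $\sigma\cup\tau$. For short blocks,
$$D(x,y)=\min_{\sigma,\tau}\ \bigl(\psi(\sigma,\tau;x,y)+h(\sigma,\tau)\bigr).\tag{1}$$

For "$\le$", take the union of the three sets attaining the right-hand side. The first two both contain $\sigma\cap\tau$.

For "$\ge$", let $Y$ attain $D(x,y)$. Call an end *settled* if it is outside the block or cut off by $Y$. Let $\sigma$ and $\tau$ consist of the members of $J$ and $J'$ which are settled or in $Y$. Let $Q$ consist of the plain requests whose lower end is settled. Restrict $Y$ to the part of $T$ from $x$ to $e$, to the part from $e'$ to $y$ (these four edges included), and to the middle. The three restrictions are feasible for $\rho_x$, $\rho'_y$ and $h$. By the subtree condition, the first two meet in $\sigma\cap\tau$, and the third meets them only within $\sigma\cup\tau$. This proves (1).

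*Submodularity.* Let $K_x$ be the set of elements of $K$ lying on or below $x$. Replace each end by the elements of its padding edge. For the sets $A$ used above,
$$\rho_x(A)=\operatorname{rk}(A\cup K_x)-|K_x\setminus S_x|.$$
Indeed, $K_x$ cuts off every end below $x$, and the elements of $K_x\setminus S_x$ occur only below $x$. The set $K_x$ grows with $x$. The symmetric formula holds for $\rho'_y$, with a set that shrinks as $y$ grows.

Order $\sigma$ and $Q$ by inclusion, $\tau$ by reverse inclusion, and $x,y$ upward. Since $\operatorname{rk}$ is monotone and submodular, the sum defining $\psi$ is submodular on the product lattice. So $\psi$ can be evaluated in polynomial time by submodular minimization [11]. Minimizing over one coordinate preserves submodularity, so $\psi$ is submodular as well.

We use this as in Topkis [16]. If $(x,y)\le(x',y')$ coordinatewise, then
$$\psi(\sigma,\tau;x',y')-\psi(\sigma,\tau;x,y)\tag{2}$$
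is non-increasing in $(\sigma,\tau)$. Comparing the largest and smallest pairs $(\sigma,\tau)$, put
$$\delta(x,y)=\psi(J,\emptyset;x,y)-\psi(\emptyset,J';x,y).$$
Then $\delta$ is non-increasing in $x$ and in $y$. Moreover, if $\delta(x,y)=\delta(x',y')$, then (2) does not depend on $(\sigma,\tau)$. Also $|\delta|\le(k+1)(|J|+|J'|)$, since each member of $J$ or $J'$ costs at most $k+1$.

*The new marks.* Mark each inner node of $C$ or $C'$ across which some short block of $C\times C'$ can be shrunk with a change of $\delta$.

Such a node is not neutral for that block. Indeed, a plain request not contained in the block can be assigned at no cost to a side where its end is outside. So by Observation 3, crossing a neutral node leaves $\psi-|S_x|-|S_y|$ unchanged for all $\sigma,\tau$.

To count the marks, fix an integer $\theta$. Consider the short blocks with $\delta(x,y)\ge\theta>\delta(x+1,y)$. If $(x,y)$ and $(x',y')$ are two of them and $x<x'$, monotonicity gives $y'<y$. Choose one of these blocks for each value of $x$ that occurs. The chosen blocks are nested, so together they contain at most $q$ straight requests. They therefore produce $O(qk)$ new marks. The same holds for the moves of $y$. Summing over $\theta$ and over the $O(k^2)$ pairs of corridors gives $(M+1)k^{O(1)}$ marks.

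Finally, put $d_0(x,y)=\psi(\emptyset,\emptyset;x,y)-|S_x|$. A set attaining $D(x,y)$ can be used for both terms of $\psi$, so $0\le d_0\le2D$. Two short blocks with the same pair of cells can be shrunk to a common block without crossing a mark. At each move, $\psi$ changes by an amount independent of $(\sigma,\tau)$. By (1), $D$ changes by the same amount, so $d-d_0$ is unchanged. ∎

Adding further marks preserves Claim 4. Let $\omega(x)$ be the highest edge $y$ of $P$ such that $(x,y)$ is short, and let $\omega(n)=n$.

**Claim 5.** *After multiplying the number of marks by $O(k)$, the function $\omega$ maps each cell $A$ into a single cell, denoted by $\operatorname{next}(A)$.*

*Proof.* For a node $u<n$, let $\pi(u)$ be the highest node such that the subpath $[\pi(u),u]$ contains the traces of more than $q$ requests. Then $\omega(x)>u$ if and only if $x>\pi(u)$. If $\pi(u)$ does not exist, then $\omega(x)>u$ for all $x$. It therefore suffices to close the set of marks under $\pi$.

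We have $\pi(u)<u$ by Observation 2, and $[\pi(u),u]$ contains a node of $Z$. So $\pi$ can be iterated at most $2|Z|$ times from any mark. ∎

A step $(x,y)$ is *regular* if its block is short and $y\in A\cup\operatorname{next}(A)$, where $A$ is the cell of $x$.

**Claim 6.** *One can compute $k^{O(1)}$ edges in each cell, called* anchors, *such that $x_i$ is an anchor whenever $i\le r$ and the step $(x_{i-1},x_i)$ is not regular.*

*Proof.* Let $B$ be a cell with top edge $b$. Divide $B$ into pieces at two kinds of nodes: the footprints of the straight requests of the largest short block ending at $b$, and the extremities of the elements of the bottom edge of $B$. This gives $O(qk)$ pieces. For each piece and each $j\le k$, the highest edge of the piece carrying exactly $j$ elements is an anchor.

Suppose that $(x,x_i)$ is not regular, where $x=x_{i-1}\in A$ and $x_i\in B$. By Claim 3, $B$ lies strictly between $A$ and $\operatorname{next}(A)$. Hence $(x,b)$ is short.

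Let $y$ range over the piece of $x_i$. By Observation 3, $D(x,y)-|S_x\cup S_y|$ is constant. So is $S_x\cap S_y$, since its elements lie on the bottom edge of $B$. Thus the anchor $y\ge x_i$ of this piece with $|S_y|=|S_{x_i}|$ satisfies $d(x,y)=d(x,x_i)$. By Claim 2, $y=x_i$. ∎

*Proof of Theorem 3.* Declare edge $0$ to be an anchor too. Consider an anchor $a$ in a cell $A$, integers $j,\ell\in[0,k]$, and an integer $t\in[0,2k^2]$. Select the highest edge of $\operatorname{next}^j(A)$, if any, which is reached from $a$ by $\ell$ regular steps of total $d_0$-length $t$. Dynamic programming finds these $(M+1)k^{O(1)}$ edges.

A route of regular steps visits the cells $A,\operatorname{next}(A),\dots$ in this order. By Claim 4, its length minus its $d_0$-length depends only on its first and last cells.

Fix $i\le r$, and let $a$ be the last anchor among $x_0,\dots,x_i$. By Claim 6, the steps from $a$ to $x_i$ are regular. Their $d_0$-length is at most $2k^2$. The edge $y$ selected for the corresponding values of $j,\ell,t$ satisfies $y\ge x_i$. It is reached from $a$ with the same number of steps and the same length as $x_i$. By Claim 2, $y=x_i$. So all of $x_1,\dots,x_r$ are selected, and Claim 1 applies. ∎

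## 3. General trees

*Proof of Theorem 1.* Build the labelled tree, apply Rules (0)–(2), pad, and compute $H$. For an edge $e$ of $H$, let $\lambda(e)\le k$ be the number of leaves of $H$ below $e$. Partition the edges of $H$ into heavy paths: each path descends to a leaf, always following a child edge with the largest $\lambda$. The top edge of a side path then has at most half the value $\lambda$ of the top edge of the path it hangs from.

Process these paths from the bottom up. For each of them, exhaust Rule (3) and then contract the edges not selected by Theorem 3. The sets $H$ and $Z$ are replaced by their images.

For some constant $c$, at most $k^c(M+1)$ skeleton edges remain on or below the processed path, which has at most $k$ side paths. By induction, a path whose top edge had value $\lambda$ leaves at most $k^{(c+2)(1+\log_2\lambda)}$ such edges. So the final skeleton has $k^{O(\log k)}$ edges.

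Exhaust Rule (3) once more. By Observation 2, each trace belongs to at most $\Delta$ requests, so $k^{O(\log k)}$ requests remain. Now exhaust Rule (4), and contract the edges lying on no request. The sizes $|S_e|$ strictly increase upward along every leg, so each leg has at most $k+1$ edges. Each edge carries at most $k+1$ elements. The instance therefore has size $k^{O(\log k)}$, and Lemma 1 turns it back into a chordal instance. ∎

## 4. No polynomial kernel

We encode a large table, together with a few formulas whose satisfiability determines which entry is read. A small kernel must forget some entry, and this reveals information about the formulas.

A *hidden bit* is a pair $(\varphi,\bar\varphi)$ of CNF formulas of which exactly one is satisfiable. Its value is $1$ if that one is $\varphi$. A *hidden word* is a sequence of hidden bits, also read as a binary integer. We can take subwords and complements without knowing the values. The construction below runs on arbitrary pairs of formulas, with the same time and parameter bounds.

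**Theorem 4.** *Given a hidden word $a$ of $m\geq2$ bits, whose formulas have total length $s$, and a set $F\subseteq\{0,1\}^m$, one can construct in time $(s2^m)^{O(1)}$ an instance with*
$$k\le s\cdot2^{O(\sqrt{m\log m})}$$
*which is true if and only if $a\in F$.*

A *rail* is a vertical path which is itself a request and whose elements occur nowhere else. Its edges have numbers which increase upward. A *pointer* for $a$ consists of a labelled tree with requests, a *budget* $\beta$, and a rail ending at the root and numbered $0,\dots,2^m-1$, such that:

1. every solution has size at least $\beta$;
2. some solution of size $\beta$ cuts edge $a$ of the rail;
3. no solution of size $\beta$ cuts a higher edge of the rail.

Let $R$ be a rail, and let $R'$ be a rail ending at the root of another tree. We join them in two ways.

- To hang $R'$ *under* $R$, identify that root with the lowest node of $R$. For each number $y$ on $R$, add the request formed by the edges of $R'$ numbered at least $y$ and the edges of $R$ numbered less than $y$. These requests are all cut exactly when the largest number cut on $R'$ is at least the smallest number cut on $R$.
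- To hang $R'$ *over* $R$, renumber $R'$ so that its numbers decrease upward, and identify the root with the highest node of $R$. For each number $y$ on $R$, add the request formed by the edges of $R'$ numbered at most $y$ and the edges of $R$ numbered more than $y$. These requests are all cut exactly when the smallest number cut on $R'$ is at most the largest number cut on $R$.

**Claim 7.** *Hidden words with at most one bit have pointers of budget $O(s)$.*

*Proof.* For the empty word, take one edge with one element.

For a bit $(\varphi,\bar\varphi)$, add $\neg f$ to each clause of $\varphi$, where $f$ is a new variable. Apply the usual reduction to VERTEX COVER, with an edge for each variable and a clique for each clause. The new formula is satisfiable, so the graph has a known minimum cover size $t=O(s)$. Some cover of size $t$ contains the vertex of the literal $f$ if and only if $\varphi$ is satisfiable.

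As in [9], represent this graph by a star, with a leaf for each vertex and a request for each edge. Place a rail with edges $0$ and $1$ above the centre. Each edge of the tree carries one element of its own. Add the request formed by the leaf edge of $f$ and edge $0$, and put $\beta=t+1$. A solution of size $\beta$ consists of a minimum cover and one rail edge. That edge can be $1$ exactly when the cover contains $f$. ∎

Fix an integer $w\ge1$, and let $m\ge2$. Put $W=2^{\min(w,m-1)}$. Write $a=(u,b,c)$, where $c$ consists of the last $\log_2W$ bits and $b$ is one bit. With $o=2Wu$, we have $a=o+Wb+c$.

**Claim 8.** *From pointers for $(u,c)$, for $u$, for $(u,b)$ and for the complement $\bar u$, one can build a pointer for $a$. Its budget is the sum of their budgets plus $2W+3$.*

*Proof.* Take rails $R_0,\dots,R_W$, each numbered $0,\dots,2^m-1$, and hang each one under the next. The rail of the new pointer is $R_W$. Call a number $y$ *low* if $y\bmod 2W<W$. The rails are labelled as follows.

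- On $R_j$ with $j<W$, for each $i$, the edges numbered from $2Wi+j$ to $2Wi+j+W$ share one element. Every edge is then completed to size two with elements of its own.
- On $R_W$, an edge carries three elements of its own if its number is low, and two otherwise.

Renumber and hang the four pointers as in the table. Its last column is explained below.

| Pointer for | Renumbering | Hung | Inequality |
|---|---|---|---|
| $(u,c)$ | $(u',c')\mapsto 2Wu'+c'$ | under $R_0$ | (A) $p\le o+c$ |
| $u$ | $u'\mapsto 2Wu'+W-1$ | under $R_0$ | (B) $p<o+W$ |
| $(u,b)$ | $(u',b')\mapsto 2Wu'+Wb'+W-1$ | under $R_W$ | (C) $y<o+Wb+W$ |
| $\bar u$ | $\overline{u'}\mapsto 2Wu'$ | over $R_W$ | (D) $y\ge o$ |

Given a solution, the *excess* of one of the four pointers is the number of its elements used, minus its budget. The excess of a rail $R_j$ is the number of its elements used, minus two. All excesses are non-negative. A solution has size $\beta$ exactly when the total excess is one.

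Suppose that the total excess is at most one. Then $R_W$ has a single cut edge $y$. Let $p$ be the smallest number cut on $R_0$. A rail $R_j$ with $j<W$ has a single cut edge if it has no excess. If it has excess one, its cut edges differ by at most $W$. So $y\le p$ if none of these rails has excess, and $y\le p+W$ otherwise. Each pointer without excess gives its inequality in the table.

If the total excess is zero, (A) and (D) give $o\le y\le p\le o+c$. Then $y$ is low and $R_W$ has excess, a contradiction. This proves property 1.

Suppose next that the total excess is one and $y>a$.

- If no $R_j$ with $j<W$ has excess, then $p\ge y>o+c$, so the first pointer has excess. Now (B) gives $o<y<o+W$.
- If some $R_j$ with $j<W$ has excess, then (A) gives $y\le o+W+c$, so $b=0$. Now (C) gives $o<y<o+W$.

In both cases $y$ is low, so $R_W$ has excess too, a contradiction. This proves property 3.

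For property 2, use property 2 in the four pointers. If $b=0$, cut every $R_j$ at $a$. Only $R_W$ then has excess. If $b=1$, cut the rails before $R_c$ at $a-W$, cut $R_c$ at both $a-W$ and $a$, and cut the later rails at $a$. Only $R_c$ then has excess. In both cases the total excess is one and all requests are cut. ∎

*Proof of Theorem 4.* Let $\beta(m)$ be the largest budget obtained for words of at most $m$ bits. By Claim 8,
$$\beta(m)\le\beta(m-1)+3\beta(\max(1,m-w))+2^{w+2}.$$
Expand the first term repeatedly. If $\gamma$ is an upper bound for both $\beta(\max(1,m-w))$ and $2^{w+2}$, we get $\beta(m)\le4m\gamma$. Hence
$$\beta(m)\le(\beta(1)+2^{w+2})(4m)^{\lceil m/w\rceil}.$$
Take $w=\lceil\sqrt{m\log m}\,\rceil$. A pointer has at most $\beta(m)$ rails, each with at most $2^m$ edges, which gives the time bound.

Finally, take a rail numbered $0,\dots,2^m-1$. Edge $y$ carries one element of its own if $y\in F$, and two otherwise. Hang a pointer for $a$ under it. Hang a pointer for $\bar a$ over it, renumbered by $\bar y\mapsto y$. Let $k$ be the sum of the two budgets plus one.

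A solution of size at most $k$ cuts a single edge $y$ of this rail, with $y\in F$, $y\le a$ and $y\ge a$. Conversely, if $a\in F$, property 2 gives such a solution. ∎

For a tuple of formulas, let $\chi$ be the binary vector indicating which of them are satisfiable. An *excluder* of arity $m$ is a nondeterministic circuit which reads $m$ formulas of length $s$ and always has an accepting run. Every accepting run must output a vector of $\{0,1\}^m$ different from $\chi$. The next lemma is a nondeterministic version of an argument of Amir, Beigel and Gasarch [1].

**Lemma 3.** *If there is an excluder of arity $m$ and size $S$, then unsatisfiability of formulas of length $s$ has nondeterministic circuits of size $(Sms)^{O(1)}$.*

*Proof.* For arity one, a formula is unsatisfiable exactly when some run outputs $1$.

Let $E$ be an excluder of arity $j\ge2$. A formula $\varphi$ *helps* a $(j-1)$-tuple $\tau$ if some run on $(\varphi,\tau)$ outputs a vector whose first bit is $\chi(\varphi)$. The other bits then differ from $\chi(\tau)$. As long as possible, pick a formula which helps at least a quarter of the tuples not yet helped. This stops after $O(js)$ picks.

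If all tuples are helped, we obtain an excluder of arity $j-1$. It stores the picked formulas with their answers, guesses one of them, runs $E$ once, and checks the first bit. The size grows by an additive term $(ms)^{O(1)}$, and we repeat the argument.

Otherwise, a non-empty set of tuples remains, of which every formula helps less than a quarter. By Chernoff's bound and a union bound, there is a list of $O(s)$ tuples of which every formula helps less than half. Then $\varphi$ is unsatisfiable if and only if, for more than half of the listed tuples $\tau$, some run on $(\varphi,\tau)$ outputs a vector starting with $1$. Indeed, if $\varphi$ is unsatisfiable, every tuple it does not help has such a run. If it is satisfiable, only the tuples it helps have one. ∎

*Proof of Theorem 2.* Let $m$ be even, and let $\varphi_1,\dots,\varphi_m$ have length $s$. Construct a CNF formula $\bar\varphi_i$, of size $(ms)^{O(1)}$, which is satisfiable if and only if at least $m/2$ of the formulas $\varphi_j$ with $j\ne i$ are. Let $U$ be the set of vectors with exactly $m/2$ ones. If $\chi\in U$, the pairs $(\varphi_i,\bar\varphi_i)$ form a hidden word of value $\chi$.

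For each $F\subseteq U$, apply Theorem 4, Lemma 1 and the supposed kernelization. Suppose that all outputs have at most $L$ bits, where $L+1<|U|$. Then two distinct sets $F$ and $F'$ give the same output.

Our excluder guesses such a pair, verifies it, and outputs a vector of the symmetric difference $F\triangle F'$. If $\chi\notin U$, this vector differs from $\chi$. If $\chi\in U$, the two instances have the same answer, so $\chi\notin F\triangle F'$. The excluder has size $(s2^m)^{O(1)}$.

It remains to choose $m$, using $|U|\ge2^m/(m+1)$.

- For a polynomial kernel, take $m=2\lceil C\log s\rceil$. For large $s$, we have $k\le s^{c}$ with $c$ independent of $C$. So $L+1<|U|$ if $C$ is a large enough constant. Lemma 3 gives $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, that is, $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.
- For a kernel of size $k^{o(\log k/\log\log k)}$, take $m=2\lceil\log^2s/\log\log s\rceil$. We still have $k\le s^{O(1)}$, so $L=2^{o(m)}$. Lemma 3 gives circuits of size $s^{O(\log s)}$. ∎

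The proof applies equally to compressions into any other problem. It also covers randomized kernels with error less than $2^{-N}$, as in Theorem 1, because the circuit can store one good random string for each input length.

## 5. Conclusion

Under the hypotheses of Theorem 2, the best kernel for MULTICUT IN CHORDAL GRAPHS is not polynomial, and its exponent lies between the orders $\log k/\log\log k$ and $\log k$. We do not know which of the two is correct.

Randomness enters only through the vectors of Rule (3). A deterministic polynomial bound in Observation 2 would make the whole kernel deterministic.

The lower bound uses only logarithmically many hard instances, and the incompressible part of the input is an explicit table. It may therefore apply to other problems for which neither a polynomial kernel nor a composition has been found.
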